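\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\an}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{sp}}

\begin{document}

\title{The optimal degree bound for globally generated vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a globally generated vector bundle of rank $e$, with $e+m$ independent sections and no trivial summand, on a projective variety of dimension $n$ in any characteristic. Assume $\deg(E):=c_1(E)^n>0$. For all $n,e,m\geq2$ we determine the least possible value of $\deg(E)$, as the minimum of an explicit finite list, and we evaluate it in closed form for $n<e+m$. In particular, if $n\leq\max(e,m)+1$ then
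$$\deg(E)\geq\max(e,m)+(n-1)(\min(e,m)-2),$$
with three Veronese cones as the only exceptions. This strengthens Sierra's bound $\deg(E)\geq m$ and gives the minimal degree of a subvariety of a Grassmannian lying in no smaller Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, varieties are reduced, irreducible and projective, over an algebraically closed field of arbitrary characteristic. Let $X$ be a variety of dimension $n\geq1$.

A non-degenerate $X\subset\p^N$ has degree at least $N+1-n$, and the extremal cases are the varieties of minimal degree of Del Pezzo and Bertini (see \cite{eh}). Hence a globally generated line bundle $L$ with $\deg(L):=L^n>0$ satisfies $\deg(L)\geq h^0(X,L)-n$, and equality forces $X$ to be rational.

Now let $E$ be a globally generated vector bundle, put $L:=\det(E)$, and assume $\deg(E):=L^n>0$. Its basic invariants are
$$e:=\rk(E)-h^0(X,E^*),\qquad m:=h^0(X,E)-\rk(E).$$
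Indeed, $E$ is the sum of a trivial bundle and a bundle $E_0$ of rank $e$ with $h^0(X,E_0^*)=0$. The sections of $E_0$ define a generically finite morphism $\varphi:X\to G(e,e+m)$ to the Grassmannian of $e$-dimensional subspaces, so $n\leq em$.

In characteristic zero, Sierra \cite[Theorem 1]{s} proved that $\deg(E)\geq m$ if $e\geq2$, and that equality implies $\deg(L)=h^0(X,L)-n$. For $e,m\geq2$ he also obtained $\deg(E)\geq e+m$ when the curve section of $(X,L)$ is not $\p^1$ \cite[Corollary 1]{s}. Neither bound involves $n$. Our main result shows that the optimal bound does, as soon as $e,m\geq3$. Put $p:=\min(e,m)$, $q:=\max(e,m)$ and
$$\delta=\delta(n,e,m):=\begin{cases}
q+(n-1)(p-2)&\text{if } n\leq q+1,\\[2pt]
(p+q-n)\binom{n-1}{q-1}&\text{if } q+1\leq n\leq p+q-1,\\[2pt]
\binom{p+q-2}{q-1}&\text{if } n\geq p+q.
\end{cases}$$
If $M$ is a vector space of dimension $n$, the subspaces $\ell\oplus\ell^\perp\subset M\oplus M^*$, with $\ell\in\p(M)$, form a Veronese variety $v_2(\p^{n-1})$ in $G(n,2n)$. Let $K_n\subset G(n,2n)$ be the cone over it with vertex the point $M^*$. It has dimension $n$ and degree $2^{n-1}$.

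\begin{theorem}\label{thm:main}
Let $E$ be a globally generated vector bundle on $X$ with $\deg(E)>0$. Then
$$\deg(E)\geq\delta(n,e,m),$$
unless $e=m=n\in\{3,4,5\}$ and $\varphi$ maps $X$ birationally onto a copy of $K_n$. The bound is attained for every $(n,e,m)$ with $2\leq n\leq e+m-1$.

Moreover, assume that equality holds, that $n\leq q+1$ or $p=2$, and that $(n,p,q)\neq(3,4,4),(4,3,3),(4,3,4)$. Then $\deg(L)=h^0(X,L)-n$.
\end{theorem}

\begin{remark}
If $p\geq2$ then $\delta\geq q\geq m$, and $\delta=q$ only for $n=1$ or $p=2$. So Theorem \ref{thm:main} contains \cite[Theorem 1]{s} and extends it to all characteristics. All the stated exceptions occur (see Example \ref{ex:cones}).
\end{remark}

For $n\geq e+m$ the number $\delta$ need not be optimal. The optimal bound in all dimensions comes from a finer statement on cycle classes. We call $X\subset G(e,V)$ \emph{essential} if the subspaces it parametrizes span $V$ and have zero intersection. The image of $\varphi$ is essential.

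For a partition $\lambda$ with at most $e$ rows and $m$ columns, let $\lambda'$ be its transpose and $\omega_\lambda$ the corresponding Schubert class of dimension $|\lambda|$. Its Pl\"ucker degree is the number $f^\lambda$ of standard tableaux of shape $\lambda$. Given such a partition $\kappa\neq\emptyset$, let $\kappa[i,j]$ be obtained by adding $i$ boxes to the first row and $j$ boxes to the first column. Put $r:=m-\kappa_1$, $s:=e-\kappa_1'$, $t:=n-|\kappa|$, and consider, as $\kappa$ varies, the following classes:
\begin{enumerate}
\item[(a)] $\omega_\kappa$, if $t=r=s=0$;
\item[(b)] $r\,\omega_{\kappa[1,0]}+s\,\omega_{\kappa[0,1]}$, if $t=1$ and $r+s>0$;
\item[(c)] $rs\,\omega_{\kappa[1,1]}$, if $t=2$ and $rs>0$;
\item[(d)] $\sum_{i+j=t}\min\{r+1-i,\ s+1-j,\ \max(r,s)+1-t\}\,\omega_{\kappa[i,j]}$, if $2\leq t\leq\min(r,s)$ and $|r-s|<t$.
\end{enumerate}

\begin{theorem}\label{thm:classes}
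Let $e,m\geq2$ and $2\leq n\leq em$. The class of every essential $n$-dimensional subvariety of $G(e,e+m)$ is the sum of one of the classes {\rm(a)--(d)} and a non-negative combination of Schubert classes. Conversely, each of {\rm(a)--(d)} is the class of an essential subvariety. The least positive degree of a globally generated vector bundle with invariants $(n,e,m)$ equals the least degree of a class in this list.
\end{theorem}

The proof in \cite{s} restricts $E$ to a general curve section. We cut instead with a Schubert divisor and project to $\p^{m-1}\times\p^{e-1}$, where multidegrees are log-concave, as in Huh's work \cite{huh}. The closest earlier results on classes are those of Coskun and Ross \cite{cr}, who study which classes in complex Grassmannians are represented by irreducible subvarieties, with no non-degeneracy requirement. They prove log-concavity of the three coefficients of a threefold, and they use the cones that form the case $\kappa=(1)$ of Lemma \ref{lem:construction}. Related constructions for multiples of one Schubert class are due to Coskun and Robles \cite{cro}. Proposition \ref{prop:key}(ii) is an elementary instance of the rigidity phenomena studied by Hong \cite{hong}.

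In Section \ref{section:proof} we prove Theorem \ref{thm:main}. The main step is Proposition \ref{prop:key}, which expresses the leading terms of the class of a subvariety through multidegrees. In Section \ref{section:grass} we construct the extremal subvarieties, prove Theorem \ref{thm:classes} together with the sharpness of $\delta$, and give examples.

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Let $\dim V=e+m$, let $G:=G(e,V)\subset\p(\bigwedge^eV)$, and let $S$ be the universal subbundle. Projective spaces and bundles parametrize lines. Let $\sigma_\lambda$ be the Schubert class of codimension $|\lambda|$ dual to $\omega_\lambda$; it is zero if $\lambda$ has more than $e$ rows or $m$ columns (see \cite[\S14.7]{f}). For a subvariety $X\subset G$ of dimension $n$ we have
$$[X]=\sum_{|\lambda|=n}a_\lambda\omega_\lambda,\qquad a_\lambda=\sigma_\lambda\cdot X\geq0,\qquad\deg(X)=\sum a_\lambda f^\lambda.$$
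The \emph{duality} $G(e,V)\cong G(m,V^*)$ transposes partitions and preserves essential subvarieties. We write $\spn(X)$ for the dimension of the vector subspace of $\bigwedge^eV$ spanned by $X$, so that $\deg(X)\geq\spn(X)-n$.

We start with standard facts on multidegrees (cf. \cite{huh}). On a product of two projective spaces, $A$ and $B$ denote the hyperplane classes of the factors.

\begin{lemma}\label{lem:multi}
Let $Y\subset\p^{m-1}\times\p^{e-1}$ be a variety of dimension $D$ whose projections $Y_1,Y_2$ are non-degenerate. Put $u:=D-\dim Y_1$, $v:=\dim Y_2$ and $h_j:=A^{D-j}B^j\cdot Y$. Then $h_j>0$ exactly for $u\leq j\leq v$, the sequence $(h_j)$ is log-concave, and
$$h_u\geq m-D+u,\qquad h_v\geq e-v,\qquad\textstyle\sum_jh_j\geq e+m-1-D.$$
Moreover, $h_j\geq\min\{m-D+u,\,e-j\}$ for $u\leq j\leq v$. If $u=v$, then $h_u\geq(m-D+u)(e-v)$.
\end{lemma}

\begin{proof}
Clearly $h_j=0$ outside $[u,v]$. The number $h_u$ is a positive multiple of $\deg(Y_1)\geq m-\dim Y_1$, and similarly for $h_v$. The Khovanskii--Teissier inequalities for nef classes, valid in any characteristic \cite[\S1.6]{laz}, give $h_j^2\geq h_{j-1}h_{j+1}$ and $h_j^{v-u}\geq h_u^{v-j}h_v^{j-u}>0$. If $u=v$ then $Y=Y_1\times Y_2$, so $h_u=\deg(Y_1)\deg(Y_2)$. The bound on the sum follows in both cases. Finally, if $h_j<h_u$ then log-concavity gives $h_j>h_{j+1}>\dots>h_v$, whence $h_j\geq e-j$.
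\end{proof}

Let $(i|j;\tau)$ denote the partition whose first row has $i+1$ boxes, whose first column has $j+1$ boxes, and which leaves $\tau$ when both are deleted. It exists if and only if $\tau_1\leq i$ and $\tau'_1\leq j$.

Let $M\subset V$ have dimension $m$ and let $N$ be a complement. Then
$$\textstyle\bigwedge^eV=\bigoplus_jU_j,\qquad U_j:=\bigwedge^jM\otimes\bigwedge^{e-j}N\cong\bigwedge^jM\otimes\bigwedge^jN^*,$$
and we write $w_j$ for the components of a vector $w$. The hyperplane $w_0=0$ cuts out the Schubert divisor $G_M:=\{\Lambda\in G\mid\Lambda\cap M\neq0\}$. On $G_M$, the linear projection $w\mapsto w_1$ is defined exactly where $\dim(\Lambda\cap M)=1$. There it is the map
\begin{equation}\label{eq:projection}
\Lambda\mapsto(\Lambda\cap M,\ \Lambda+M)\in\p(M)\times\p((V/M)^*),
\end{equation}
followed by the Segre embedding.

\begin{proposition}\label{prop:key}
Let $X\subset G$ be essential, with $n,e,m\geq2$, and let $M$ be general. Then $X_M:=(X\cap G_M)_{\rm red}$ is irreducible. The closure $Y$ of its image under \eqref{eq:projection} has non-degenerate projections $Y_1,Y_2$ of positive dimension. With the notation of Lemma \ref{lem:multi}:
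\begin{enumerate}
\item[(i)] the terms of $[X]$ for which $\lambda_1+\lambda'_1$ is largest are
$$\sum_\tau c_\tau\sum_{j=u}^vh_j\,\omega_{(D-j|j;\tau)},$$
where the $c_\tau$ are positive integers and $\tau$ runs over a non-empty set of partitions of $n-1-D$ with $\tau_1\leq D-v$ and $\tau_1'\leq u$;
\item[(ii)] if $\tau_1=\dim Y_1$ for one of these $\tau$, then $\dim Y_1=m-1$; if $\tau_1'=\dim Y_2$, then $\dim Y_2=e-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subset\p(V)$ be the image of the natural map $\psi:\p(S_X)\to\p(V)$. It is non-degenerate, of dimension at least $e$. Suppose $\dim Z=e$. As $n\geq2$, every $z\in Z$ lies on infinitely many $\p(\Lambda)$ with $\Lambda\in X$, and their union must be $Z$. So any two points of $Z$ are joined by a line in $Z$. Thus $Z=\p(V)$ and $m=1$, a contradiction. Hence $\dim Z>e$, and $\psi^{-1}(\p(M))$ is irreducible by Bertini's theorem \cite[\S6]{jou}.

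Let $I$ be the variety of flags $\ell\subset\Lambda\subset H$, where $\ell$ is a line in $M$, $\Lambda\in G$, and $H$ is a hyperplane containing $M$. It is a Grassmann bundle $\pi:I\to\p(M)\times\p((V/M)^*)$, and the projection $\phi:I\to G$ is birational onto $G_M$. By the dimension statement in Kleiman's theorem \cite{kl}, $\phi^{-1}(X)$ has pure dimension $n-1$, and the locus $\dim(\Lambda\cap M)=1$ is dense in it. This locus is identified with an open subset of $\psi^{-1}(\p(M))$. So $\phi^{-1}(X)$ and $X_M$ are irreducible, $\phi^*[X]$ is a positive multiple of $[\phi^{-1}(X)_{\rm red}]$, and $Y=\pi(\phi^{-1}(X))$. Furthermore, $Y_1=Z\cap\p(M)$ is a general linear section of $Z$ of positive dimension, so it is non-degenerate. The same holds for $Y_2$ by duality.

For $M'\subset M\subset M''$ of dimensions $m-i$ and $m+j$, the locus $\{\ell\subset M',\ H\supset M''\}$ is mapped birationally by $\phi$ onto the Schubert variety $\{\Lambda\cap M'\neq0,\ \Lambda+M''\neq V\}$. Hence $\phi_*\pi^*(A^iB^j)=\sigma_{(i+1,1^j)}$. For $|\tau|=n-1-i-j$, the projection formula gives
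\begin{equation}\label{eq:hook}
\sigma_{(i+1,1^j)}\,\sigma_\tau\cdot X=A^iB^j\cdot\pi_*\phi^*(\sigma_\tau\cdot[X]).
\end{equation}
The class $\pi_*\phi^*(\sigma_\tau\cdot[X])$ has dimension $i+j$ and is supported on $Y$. So it vanishes if $i+j>D$, and it equals $c_\tau[Y]$ for an integer $c_\tau$ if $i+j=D$.

By the Littlewood--Richardson rule, $\sigma_{(i+1,1^j)}\sigma_\tau$ is the sum of $\sigma_{(i|j;\tau)}$, when this partition exists, and of classes $\sigma_\lambda$ with $\lambda_1+\lambda_1'>i+j+2$. So \eqref{eq:hook} first shows that $a_{(i|j;\tau)}=0$ for $i+j>D$. It then shows that $c_\tau h_j$ equals $a_{(D-j|j;\tau)}$ if this partition exists, and is zero otherwise. Not all $c_\tau$ vanish, because
$$\textstyle\sum_\tau f^\tau c_\tau[Y]=\pi_*\phi^*(\sigma_1^{n-1-D}\cdot[X])$$
and $\phi^*\sigma_1$ is ample on the fibres of $\pi$. This proves (i).

For (ii), put $a:=\dim Y_1+1$, so that $\dim Z=e+a-1$. If $\tau_1=a-1$, the partitions $(D-j|j;\tau)$ contain $(a,a)$, so $\sigma_{(a,a)}\cdot[X]\neq0$. Thus every $F\subset V$ of dimension $m+2-a$ meets some $\Lambda\in X$ in dimension at least $2$. For general $F$, the irreducible curve $Z\cap\p(F)$ therefore contains a line. Hence $\deg(Z)=1$ and $Z=\p(V)$. The second assertion is dual.
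\end{proof}

We keep this notation, and we treat two special situations separately.

\begin{lemma}\label{lem:span}
If $D=n-1$ and $\dim Y_2=1$, then $\spn(X)-n\geq m+(n-1)(e-2)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be the spaces of linear forms of the two factors, restricted to $Y$. Take general points $y_1,\dots,y_{e-1}\in Y_2$, and let $\mathcal B_i\subset\mathcal B$ be the subspace of dimension $e-i$ vanishing at $y_1,\dots,y_i$. The fibre of $Y$ over $y_i$ has dimension $n-2$ and is embedded by $\mathcal A$. So restriction to this fibre kills the product $\mathcal A\mathcal B_i$ and has rank at least $n-1$ on $\mathcal A\mathcal B_{i-1}$. As $\dim\mathcal A\mathcal B_{e-1}=m$, we obtain
$$\spn(X)-1\geq\spn(X_M)\geq\dim\mathcal A\mathcal B\geq m+(n-1)(e-1),$$
as required.
\end{proof}

\begin{lemma}\label{lem:veronese}
Assume $e=m=n\geq3$, $D=n-1$, $h_0=\dots=h_D=1$ and $\deg(X)=2^{n-1}$. Then $X$ is a copy of $K_n$.
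\end{lemma}

\begin{proof}
Since $h_0=h_1=h_D=1$, the variety $Y$ is the graph of a linear isomorphism, which we use to identify $N^*$ with $M$. So $Y=v_2(\p(M))$ has degree $2^{n-1}\geq\deg(X_M)$. A generically finite linear projection lowers the degree unless it is birational and its centre misses the variety. Hence $X\cap G_M$ is generically reduced, and $X_M\to Y$ is finite and birational, thus an isomorphism.

For $\ell\in\p(M)$ let $\Lambda_\ell\in X_M$ be the corresponding point. Then $\Lambda_\ell/\ell$ is the graph of a linear map from $\ell^\perp\subset N$ to $M/\ell$. These maps form a section of $Q\otimes Q$, where $Q:=T_{\p(M)}(-1)$. The Euler sequence gives $H^1(Q(-1))=0$, so this section comes from some $g\in M\otimes M=\operatorname{Hom}(N,M)$. Replacing $N$ by the graph of $g$, we get $\Lambda_\ell=\ell\oplus\ell^\perp$. Thus $X_M$ spans the subspace $\Gamma\subset U_1=M\otimes M$ generated by the lines $\ell\otimes\ell$, and $U_1/\Gamma=\bigwedge^2M$.

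The pull-back of $G_M$ to the normalization of $X$ is irreducible and generically reduced, and it has no embedded components. So it is reduced. Being finite and birational over $X_M$, it is isomorphic to $X_M$. Therefore $\spn(X)\leq1+h^0(X_M,\an(1))=1+\dim\Gamma$, and $X$ spans $\Gamma\oplus\langle w\rangle$ for some $w$ with $w_0\neq0$.

For general $\ell$, the affine tangent space to $X$ at $\Lambda_\ell$ is not contained in the hyperplane defining $G_M$. So it contains a vector of $w+\Gamma$. On the other hand, it lies in the affine tangent space to $G$, which is
$$U_0\oplus(\ell\otimes M+M\otimes\ell)\oplus\big((\ell\wedge M)\otimes(\ell\wedge M)\big).$$
As $\dim M\geq3$, the subspaces $\ell\wedge M\subset\bigwedge^2M$, for $\ell$ general, have zero intersection. It follows that $w\in U_0\oplus\Gamma$.

A point of $X\setminus X_M$ is the graph of some $\gamma\in\operatorname{Hom}(N,M)$, with Pl\"ucker vector $(1,\gamma,\bigwedge^2\gamma,\dots)$. We have shown that $\gamma\in\Gamma$ and $\bigwedge^2\gamma=0$, so $\gamma\in\ell\otimes\ell$ for some $\ell$. Thus $X\subset K_n$, and the dimensions agree.
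\end{proof}

It is classical that $f^\lambda\geq|\lambda|-1$ unless $\lambda$ is a row, a column or $(2,2)$ \cite[Exercise 4.14]{fh}. For $n\geq q+2$ we need a further estimate.

\begin{lemma}\label{lem:tableaux}
Let $\lambda\neq(3,3,3)$ be a partition of $n$ with at least three rows and three columns. If $k\geq0$ and $\lambda_1,\lambda_1'\leq n-k$, then $f^\lambda\geq\binom{n-1}{k}$.
\end{lemma}

\begin{proof}
Call such partitions admissible. We may assume $\lambda_1\geq\lambda_1'$ and, replacing $k$ by $n-1-k$ if necessary, $0<2k\leq n-1$. For a hook, $f^\lambda=\binom{n-1}{n-\lambda_1}$ with $k\leq n-\lambda_1\leq(n-1)/2$, and we are done. For the following shapes, the hook length formula shows that $f^\lambda$ is at least the largest coefficient $\binom{n-1}{\lfloor(n-1)/2\rfloor}$.
\begin{itemize}
\item For $(3,2,1)$, $(3,2,2)$, $(3,3,2)$, $(4,3,3)$ it gives $16,21,42,210$.
\item For $(i,i,1)$ with $i\geq3$ it gives $\binom{2i}{i}\frac{i(2i+1)}{(i+1)(i+2)}$.
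\item For admissible rectangles, start from $f^{(4,4,4)}=462=\binom{11}{5}$. Adding a column to a rectangle with $a\geq3$ rows and $b\geq3$ columns multiplies $f^\lambda$ by $\prod_{i=1}^a\frac{ab+i}{b+i}\geq2^a$, and the largest coefficient by at most $2^a$. The same applies to rows.
\end{itemize}
Any other $\lambda$ has $\lambda_1\geq4$, and has two corners whose removals give admissible partitions $\mu,\nu$. Then $f^\lambda\geq f^\mu+f^\nu$, and $f^\mu,f^\nu\geq\binom{n-2}{k-1}$ by induction. This suffices if $2k=n-1$. Otherwise it is enough to have $\mu_1,\mu_1'\leq n-1-k$, for then $f^\mu\geq\binom{n-2}{k}$. This is automatic if $\lambda_1<n-k$. If $\lambda_1=n-k\geq k+2$, then $\lambda_2,\lambda_1'\leq k+1$, and we take for $\mu$ the partition obtained by shortening the first row.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $X\subset G$ be essential, with $2\leq e\leq m$ and $2\leq n\leq e+m-1$. Then $\deg(X)\geq\delta$, unless $X$ is a copy of $K_3$, $K_4$ or $K_5$. If $\deg(X)=\delta$ and $n\leq m+1$, then either $\deg(X)=\spn(X)-n$, or $(n,e,m)$ is $(3,4,4)$, $(4,3,3)$ or $(4,3,4)$.
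\end{proposition}

\begin{proof}
Put $d:=\deg(X)$. Fix one of the partitions $\tau$ of Proposition \ref{prop:key} and put $\lambda^j:=(D-j|j;\tau)$. Then $d\geq c_\tau\sum_{j=u}^vh_jf^{\lambda^j}$. We use Lemma \ref{lem:multi} throughout. When $n\geq m+2$ we write $k:=n-m$, so that $2\leq k\leq e-1$ and $\delta=(e-k)\binom{n-1}{k}$.

\smallskip
\emph{Case 1: $D\leq n-2$.} Here $\tau\neq\emptyset$, $1\leq u\leq v\leq D-1$ and $\sum h_j\geq e+m-n+1$. No $\lambda^j$ is a square. Otherwise $\tau_1=D-j$ and $\tau_1'=j$, so $u=v=j$, and Proposition \ref{prop:key}(ii) gives $n=em>e+m-1$. Hence, if $n\leq m+1$,
$$d\geq(n-1)(e+m-n+1)>(m-n+1)+(n-1)(e-1)=\delta.$$
Let $n\geq m+2$. Lemma \ref{lem:tableaux} gives $f^{\lambda^j}\geq\binom{n-1}{k}$ whenever $2\leq j\leq D-2$, so we are done if $u\geq2$ and $v\leq D-2$.

Suppose $u=1$ and $v\leq D-2$. Then $\tau_1'=1$, and $v\geq2$ by Proposition \ref{prop:key}(ii), since $e\geq3$. So $\sum_{j\geq2}h_j\geq(v-2)+(e-v)\geq e-k$, and $d\geq\delta$. Dually, if $u\geq2$ and $v=D-1$ then $\sum_{j\leq D-2}h_j\geq m-2\geq e-k$.

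Finally, suppose $u=1$ and $v=D-1$. Then $\tau=(1)$, $D=n-2$ and $n-2=v+1\leq e\leq m\leq n-2$. So $\delta=(n-4)\binom{n-1}{2}$. The two extreme partitions are $(n-2,2)$ and its transpose, each of degree $n(n-3)/2$. Hence $d\geq n(n-3)+(n-5)\binom{n-1}{2}\geq\delta$.

\smallskip
\emph{Case 2: $D=n-1$ and $n\geq m+2$.} Now $\tau=\emptyset$ and $f^{\lambda^j}=\binom Dj$. Since $k\leq u\leq v\leq e-1\leq D-k$, we get $d\geq\binom Dk\sum h_j\geq\delta$.

\smallskip
\emph{Case 3: $D=n-1\leq m$.} Again $f^{\lambda^j}=\binom Dj$, and $\delta=m-D+D(e-1)$. Note that $e+D(m-2)\geq\delta$. So if $Y_1$ or $Y_2$ is a curve, Lemma \ref{lem:span} or its dual gives $d\geq\spn(X)-n\geq\delta$, and both assertions follow. Assume then $u\leq D-2$ and $v\geq2$.

If $u\geq1$ and $v\leq D-1$, then $d\geq D(e+m-1-D)\geq\delta$. Equality requires $m=D$ and $\binom Dj=D$ for $j=\max(u,2)$. So $D=3$ and $(n,e,m)=(4,3,3)$.

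If $u=0$ and $v\leq D-1$, then $d\geq h_0+D\sum_{j\geq1}h_j\geq\delta$. Equality requires $D=3$, $v=2$ and $h_1=1$. Then $h_0=h_2=1$ by log-concavity, so $(n,e,m)=(4,3,4)$. If $u\geq1$ and $v=D$, the dual argument gives $d>e+D(m-2)\geq\delta$, since $(e,m)\neq(4,3)$.

There remains $u=0$ and $v=D\geq2$. Put $b:=e-D\geq1$, so that $h_j\geq b$ for all $j$. If some $h_j$ exceeds $b$, then so do $h_1,\dots,h_{D-1}$ by log-concavity, and
$$d\geq m-D+D(D-1)(b+1)+b>m-D+D(b+D-1)=\delta.$$
Otherwise $m=e$, $d\geq2^Db\,c_\tau$ and $\delta=(D+1)b+D(D-1)$. Assume $d\leq\delta$. Then $c_\tau=1$, and either $D=b=2$, or $b=1$ and $D\leq4$. In the first case $(n,e,m)=(3,4,4)$ and $d=\delta=8$.

In the second case $e=m=n\in\{3,4,5\}$, and by Lemma \ref{lem:veronese} it suffices to show that $a_\lambda=0$ for every non-hook $\lambda$. For $n=3$ there are none. For $n=5$ they have degree $5$, whereas $\delta-2^4=1$. For $n=4$, the Khovanskii--Teissier inequality on $\p(S_X)$, applied to $\psi^*\an(1)$ and $\sigma_1$, gives
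$$(\sigma_3\sigma_1\cdot X)^2\geq(\sigma_4\cdot X)(\sigma_2\sigma_1^2\cdot X).$$
By Pieri's rule this reads $4\geq4+a_{(2,2)}$.
\end{proof}

We can now deduce the main result. Sharpness is proved in Section \ref{section:grass}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X':=\varphi(X)$. Then $\deg(E)=\deg(\varphi)\deg(X')$ and $\spn(X')\leq h^0(X,L)\leq\deg(L)+n$. Also $2\deg(K_n)>\delta(n,n,n)$ for $n=3,4,5$. So it is enough to prove the theorem for an essential $X\subset G$, with $\spn(X)$ in place of $h^0(X,L)$. By duality we may assume $e\leq m$.

For $e=1$ this is the classical bound in $\p^m$. For $n=1$ we argue as in \cite{s} (see also \cite{gir}). General $e-1$ elements of $V^*$ are everywhere independent as sections of $S_X^*$. Exterior product with them maps $V^*$ onto an $(m+1)$-dimensional space of Pl\"ucker forms on $X$. Hence $\deg(X)\geq\spn(X)-1\geq m=\delta$. For $e\geq2$ and $2\leq n\leq e+m-1$ we apply Proposition \ref{prop:bound}.

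Finally, let $n\geq e+m$. The fibres of $\psi:\p(S_X)\to Z$ have positive dimension, so any hyperplane section of $X$ sweeps out the same $Z$, and the same holds dually. Thus a general hyperplane section, with its reduced structure, is an essential variety of the same degree. Moreover, $\spn(X)-\dim X$ does not increase on passing to it. We cut down to dimension $e+m-1$, which is $m+1$ when $e=2$, and conclude by Proposition \ref{prop:bound}.
\end{proof}

\section{Subvarieties of minimal degree in Grassmannians}\label{section:grass}

The extremal varieties are swept out by Schubert varieties in which only the two ends of the flag move.

\begin{lemma}\label{lem:construction}
Let $\kappa,r,s$ be as in the introduction, and let $W\subset\p^r\times\p^s$ be a variety of dimension $t$ with non-degenerate projections. Then there is an essential subvariety $X(\kappa,W)\subset G$ of class
$$\sum_{i+j=t}(A^iB^j\cdot W)\,\omega_{\kappa[i,j]}.$$
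\end{lemma}

\begin{proof}
Fix a complete flag $F_\bullet$ in $V$ and put $a:=e+\kappa_1$. The class $\omega_\kappa$ is represented by
$$\Omega_\kappa=\{\Lambda\mid\dim(\Lambda\cap F_{i+\kappa_{e+1-i}})\geq i\text{ for all }i\}.$$
It depends only on $F_s\subset\dots\subset F_a$, and its members have intersection $F_s$ and span $F_a$. Replace $F_a$ by any $R\supset F_{a-1}$ of dimension $a$, and $F_s$ by any hyperplane $P\subset F_{s+1}$. The pairs $(R,P)$ form $\p^r\times\p^s$, and the resulting Schubert varieties form a homogeneous fibre bundle $J$ over it, with a map $\rho:J\to G$. On an open subset meeting every fibre we have $R=\Lambda+F_{a-1}$ and $P=\Lambda\cap F_{s+1}$, so $\rho$ is an embedding there. Hence the restriction $J_W$ is birational to $X(\kappa,W):=\rho(J_W)$. This variety is essential because the projections of $W$ are non-degenerate.

Its class depends linearly on $[W]$. To compute it, we may therefore take $W=\{R\subset F_{a+i},\ P\supset F_{s-j}\}\cong\p^i\times\p^j$. Then $\rho(J_W)$ is irreducible and invariant under the stabilizer of $F_\bullet$, so it is a Schubert variety $\Omega_\lambda\supset\Omega_\kappa$ with $|\lambda|=|\kappa|+i+j$. Its members have span $F_{a+i}$ and intersection $F_{s-j}$. Thus $\lambda_1=\kappa_1+i$ and $\lambda_1'=\kappa_1'+j$, so $\lambda=\kappa[i,j]$.
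\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Let $X$ be essential and fix $\tau$ as in Proposition \ref{prop:key}. Put $\kappa:=(D-v|u;\tau)$. Then $t=v-u$, $r=m-1-D+v$ and $s=e-1-u$, so $t\leq\min(r,s)$. The coefficient of $\omega_{\kappa[t-j,j]}$ in $[X]$ is at least $h_{u+j}$.

Suppose $t=0$. Then $h_u\geq(r+1)(s+1)$. By Proposition \ref{prop:key}(ii), the last box of the first row of $\kappa$ is removable if $r>0$, and the last box of its first column is removable if $s>0$. Removing these boxes shows that $(r+1)(s+1)\omega_\kappa$ is of type (a), (b) or (c).

Suppose $t\geq1$ and, by duality, $r\geq s$. Lemma \ref{lem:multi} gives
$$h_u\geq r+1-t,\qquad h_{u+j}\geq\min\{r+1-t,\ s+1-j\}.$$
If $r-s\geq t-1$ then $h_{u+1}\geq s$, and $[X]$ dominates the class (b) attached to $\kappa[t-1,0]$. Otherwise $[X]$ dominates the class (d) attached to $\kappa$. This proves the first assertion.

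For the converse we apply Lemma \ref{lem:construction}. For (a), $W$ is a point. For (b), it is the image of $\p^1$ under $|\an(r)|$ and $|\an(s)|$. For (c), it is a product of two rational normal curves. For (d) we may assume $r\geq s$. Let $W$ be the closure of the image of $\mathbb A^t$, with coordinates $z,y_1,\dots,y_{t-1}$, under the pair of linear systems $(\mathcal A,\mathcal B)$, where
$$\mathcal B=\langle1,z,\dots,z^{s+1-t},y_1,\dots,y_{t-1}\rangle,\qquad\mathcal A=\mathcal B+\langle zy_1,\dots,zy_{r-s}\rangle.$$
Both systems embed $\mathbb A^t$. So $A^iB^j\cdot W$ is the finite number of common zeros in $\mathbb A^t$ of $i$ general members of $\mathcal A$ and $j$ general members of $\mathcal B$. These $t$ equations are linear in $(1,y_1,\dots,y_{t-1})$. Their determinant is a non-zero polynomial in $z$ of degree at most
$$s+1-t+\min\{r-s,i\}=\min\{r+1-t,\ s+1-j\},$$
and each of its roots gives at most one common zero. So $A^iB^j\cdot W$ is at most this number. Lemma \ref{lem:multi} gives the opposite inequality, and $X(\kappa,W)$ has class (d).

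Since $\deg(E)\geq\deg\varphi(X)$, it remains to show that an essential $X$ with class in the list satisfies $h^0(X,S_X^*)=e+m$. Write $h^0(X,S_X^*)=e+m'$, with $m'\geq m$. All the sections embed $X$ as an essential subvariety of $G(e,e+m')$. The coefficients $a_\lambda$ do not change, being Chern numbers of $S^*_X$. Let $\lambda$ index the non-zero term with the longest first row. Proposition \ref{prop:key} and Lemma \ref{lem:multi} give
$$a_\lambda\geq\begin{cases}(m'-\lambda_1+1)(e-\lambda_1'+1)&\text{if the class has one term,}\\ m'-\lambda_1+1&\text{otherwise.}\end{cases}$$
In each of (a)--(d), $a_\lambda$ equals the right-hand side with $m$ in place of $m'$. Hence $m'=m$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:main}]
Let $2\leq e\leq m$. Take $\kappa=(n-1)$ if $n\leq m+1$, and $\kappa=(m,1^{n-m-1})$ if $m+1\leq n\leq e+m-1$. The corresponding class (b) has degree $\delta$, so Theorem \ref{thm:classes} applies. For $2\leq m<e$ we transpose $\kappa$. For $p=1$, restrict $\an(1)$ or $T_{\p^q}(-1)$ to an $n$-dimensional variety $X\subset\p^q$ of minimal degree. Both restrictions have $q+1$ sections, since $X$ is linearly normal and $H^1(X,\an(-1))=0$.
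\end{proof}

\begin{example}
Let $X=\p^1\times\p^{n-1}$ and $E=\an(a,1)\oplus\an(1,0)^{e-1}$, with $a\geq0$ and $n,e\geq2$. Then $m=(a+1)n+e-2$ and $\deg(E)=n(a+e-1)=m+(n-1)(e-2)$. So equality in Theorem \ref{thm:main} occurs on smooth varieties for all $n,e\geq 2$.
\end{example}

\begin{example}\label{ex:cones}
For $\kappa=(1)$, the variety $X(\kappa,W)$ is the cone over $W\subset\p^{m-1}\times\p^{e-1}$ in the Segre embedding. The diagonal gives $K_n$. For $n=3,4,5$ its degree is $4,8,16$, while $\delta=5,10,17$.

Now let $W$ be a smooth quadric surface embedded diagonally in $\p^3\times\p^3$, a smooth divisor of type $(1,1)$ in $\p^2\times\p^2$, or the graph in $\p^3\times\p^2$ of the projection from a point. We obtain cones over Del Pezzo manifolds with $(n,e,m)=(3,4,4)$, $(4,3,3)$, $(4,3,4)$ and degree $\delta=8,6,7$, respectively. They have elliptic curve sections, so $\deg(L)>h^0(X,L)-n$. All the classes in this example belong to the list (a)--(d), so $E=S_X^*$ has the stated invariants.
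\end{example}

\begin{example}
For $e=m=3$, the bound of \cite[Theorem 1]{s} is $3$ in every dimension. By Theorem \ref{thm:classes}, the least degrees for $n=2,\dots,9$ are $4,4,6,6,16,21,42,42$.
\end{example}

\end{document}
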